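\documentclass[11pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,float}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bsa}{\boldsymbol{a}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsy}{\boldsymbol{y}}
\newcommand{\bsY}{\boldsymbol{Y}}
\newcommand{\bsbeta}{\boldsymbol{\beta}}
\newcommand{\setu}{\mathfrak{u}}
\newcommand{\setv}{\mathfrak{v}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Fast QMC matrix products for arbitrary shifted lattices\\ and scrambled digital nets}
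\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Applying a quasi-Monte Carlo (QMC) rule with $N$ points to an integrand $f(\bsx^\top A)$, where $A\in\R^{s\times\tau}$, involves a matrix product whose direct computation costs $\calO(\tau Ns)$ operations. The known fast methods need either unrandomized (polynomial) lattices or point sets designed for the purpose. We remove these restrictions.

First, for every shifted lattice and every digitally shifted digital net, mapped by the inverse normal distribution function or another piecewise analytic transformation, we compute the product to any inverse polynomial accuracy in $\calO(\tau(N\log N+sN^{1/2+o(1)}))$ operations. Nothing is assumed about $A$.

Second, we show that the rule itself can be evaluated in nearly linear time in every dimension. For every shifted lattice and every scrambled digital net, with bounded monotone transformations and Lipschitz continuous $f$, we give an unbiased estimator of the value of the rule. After a nearly linear set-up it needs $\calO(\tau(N\log N+s))$ operations and $(1+o(1))N$ values of $f$. If the row norms of $A$ are $p$-summable, $1/2\le p\le1$, its standard deviation is of order $N^{-(1/p-1/2)}$ up to logarithms, uniformly in $s$. In particular, randomly shifted lattice rules for PDEs with lognormal coefficients keep their known convergence rates while the factor $s$ disappears from their cost.
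\end{abstract}

\noindent\textbf{Keywords:} Quasi-Monte Carlo, matrix-vector multiplication, random shifts, scrambling, fast Fourier transform, multilevel methods.
\textbf{2020 MSC:} 65C05, 65D30, 65T50, 65Y20.

\section{Introduction and problem setting}

Let $A\in\R^{s\times\tau}$ have rows $\bsa_1,\ldots,\bsa_s$, and let $\mu$ be the image of the uniform distribution on $[0,1]^s$ under a componentwise map $(\varphi_1,\ldots,\varphi_s)$. A quasi-Monte Carlo (QMC) rule with $N$ points $\bsx_n=(x_{n,1},\ldots,x_{n,s})^\top\in[0,1]^s$ approximates $I(f)=\int f(\bsx^\top A)\,\mathrm{d}\mu(\bsx)$ by
\begin{equation}\label{eq:rule}
Q_N(f)=\frac1N\sum_n f(\bsy_n),\qquad \bsy_n=\sum_{j=1}^s\varphi_j(x_{n,j})\,\bsa_j .
\end{equation}
The $\bsy_n$ are the rows of $XA$, where
\[
X=\big(\varphi_j(x_{n,j})\big)_{n,j}\in\R^{N\times s}.
\]
The most important transformation is the inverse $\Phi^{-1}$ of the standard normal distribution function, for which $I(f)$ is a normal expectation with covariance matrix $A^\top A$. For a PDE with a random coefficient, $\bsa_j$ holds the values of the $j$-th term of a series expansion at $\tau$ mesh points. Then $s$ grows with the accuracy, and the $\calO(\tau Ns)$ operations for $XA$ can exceed the cost of all $N$ solves; see \cite{DKLS15,KN16}.

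\medskip

Dick, Kuo, Le Gia and Schwab \cite{DKLS15} computed $XA$ in $\calO(\tau(N\log N+s))$ operations for unshifted (polynomial) lattices with a common transformation. They remark that their circulant structure is destroyed by random shifting and by scrambling. Later work therefore changed the rule. Extrapolated polynomial lattice rules \cite{DGY19} and Toeplitz Monte Carlo \cite{DGM21} are built to admit a fast product. Dick, Ebert, Herrmann, Kritzer and Longo \cite{DEHKL24}, whose paper is our starting point, use reduced lattices, in which coordinate $j$ takes only $Nb^{-w_j}$ values. These may be shifted and cost $\calO(\tau N\sum_jb^{-w_j})$, but the factors $b^{w_j}$ enter the error bound. The same paper points out that no counterpart of \cite{DKLS15} is known for digital nets, and its reduced nets save multiplications only. The column reduced nets of Anupindi and Kritzer \cite{AK24,AK25} also save additions, at the price of a larger quality parameter. None of these methods applies to an ordinary randomly shifted lattice rule or to scrambled Sobol' points.

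Here we leave the rule as it is. We prove two kinds of results.

\begin{itemize}
\item \emph{The product} (Theorems \ref{thm:lattice} and \ref{thm:net}). For every shifted lattice and piecewise analytic $\varphi_j$, such as $\Phi^{-1}$, we multiply by $X$, up to an error $\varepsilon$ in its entries, in
\[
\calO\Big(\tau\big(N\log N+s\sqrt{N\log(N/\varepsilon)}\big)\Big)
\]
operations. For every digitally shifted digital net, the same holds with the square root replaced by $\sqrt N\exp(C\sqrt{\log(N/\varepsilon)})$.

\item \emph{The rule} (Theorem \ref{thm:main}, the main result). For every shifted lattice and every scrambled digital net, bounded monotone $\varphi_j$ and Lipschitz continuous $f$, we estimate $Q_N(f)$ without bias at the cost $\calO(\tau(N\log N+s))$ of \cite{DKLS15}, plus a nearly linear set-up. Up to logarithms, the standard deviation is at most of order
\[
\Big(\sum_{j=1}^s\|\bsa_j\|^p\Big)^{1/p}N^{-(1/p-1/2)},\qquad \tfrac12\le p\le1 .
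\]
\end{itemize}

For $2/3<p<1$, the exponent $1/p-1/2$ is the one in the error bounds for randomly shifted lattice rules applied to PDEs \cite{KSS12,G15}. For $p=1/2$ it is the exponent $3/2$ of scrambled nets for smooth integrands \cite{O97}. The unbounded map $\Phi^{-1}$ is covered with a loss of $N^{o(1)}$ (Corollary \ref{cor:gauss}).

\medskip

The idea is easiest to see for a digital net in base $2$. If $c_{j,i}$ is the $i$-th row of the $j$-th generating matrix, then
\[
x_{n,j}=\sum_i2^{-i-1}\big(1-(-1)^{c_{j,i}\cdot n}\big).
\]
So each column is a short combination of characters of the index group. We can add up the coefficients of all columns first and apply one fast transform afterwards. A shift changes only the coefficients. After applying $\Phi^{-1}$ the expansion is no longer short, but the obstruction comes from the few points close to $0$ or $1$. Treating about $N/K$ points directly leaves about $K$ characters, and $K=\sqrt N$ balances the two costs. If $s$ is much larger than $\sqrt N$, we can afford far fewer characters per column. We then sample the remainder at random, and remove the resulting bias on smaller and smaller subsets of the points.

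Several tools are borrowed. Fast transforms on lattices and nets are used for interpolation in \cite{LH03,LDH09}. The separation of a smooth part from a near field is the principle of Ewald summation; see \cite{PS03}. Lemma \ref{lem:trig} uses a windowed sampling series in the manner of \cite{HT62}. Lemma \ref{lem:walsh} rests on Dick's observation on the decay of Walsh coefficients \cite{D08} and on a count of partitions as in \cite{PO23}. Random sparsification of matrices goes back to \cite{AM07} and multilevel estimators to \cite{H01,G08}, and \cite{WP19} applies the latter to sampled matrix products.

\medskip

We write $[s]=\{1,\ldots,s\}$ and $\|\bsbeta\|_p=(\sum_j|\beta_j|^p)^{1/p}$. The fractional part of $u\in\R$ is $\{u\}$, and $\langle u\rangle$ is the distance from $u$ to $\Z$. The letter $C$ denotes constants that may change between occurrences.

The remainder of this section fixes the point sets, the transformations and the cost model. Section \ref{sec:product} treats the product, and Section \ref{sec:rule} the rule. Section \ref{sec:gauss} contains the application to normal distributions and PDEs.

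\subsection{Shifted lattices and scrambled digital nets}\label{sec:points}

Throughout, $N=b^m\ge3$ with $b$ prime. The points are indexed by an abelian group $G$ of order $N$.

A \emph{shifted lattice} has $G=\Z/N\Z$ and
\[
x_{n,j}=\{nz_j/N+\Delta_j\},
\]
with arbitrary $z_j\in\Z$ and $\Delta_j\in[0,1)$. Coordinate $j$ takes $N_j=N/\gcd(z_j,N)$ equally spaced values, each equally often.

For digital nets (see \cite{DP10}) we have $G=\F_b^m$ and arbitrary matrices $C_j\in\F_b^{E\times m}$, where $m\le E\le c_0m$ for a fixed $c_0$. Identify $\F_b$ with $\{0,\ldots,b-1\}$, and let $u_1,u_2,\ldots$ be the entries of $C_jn$, followed by zeros. A \emph{scrambled digital net} has
\[
x_{n,j}=\sum_{i\ge1}\pi_{j,u_1,\ldots,u_{i-1}}(u_i)\,b^{-i},
\]
where the $\pi_{j,u_1,\ldots,u_{i-1}}$ are arbitrary permutations of $\F_b$. This includes every realization of Owen's nested scrambling. The net is \emph{digitally shifted} if $\pi_{j,u_1,\ldots,u_{i-1}}(u)=u+\Delta_{j,i}$ for some $\Delta_{j,i}\in\F_b$. Linear scrambling \cite{M98} and digit interlacing \cite{D08} only change the $C_j$, so both are included in the digitally shifted case.

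Fix a coordinate $j$ of a scrambled net. For $0\le k\le\rank C_j$, let $d_k$ be minimal such that the first $d_k$ rows of $C_j$ have rank $k$, and let $G_k$ be the kernel of these rows. Two indices produce the same first $d_k$ scrambled digits exactly when they lie in the same coset of $G_k$. Hence
\begin{equation}\label{eq:cells}
\text{the $b^k$ cosets of $G_k$ are mapped into distinct intervals }[t,t+b^{-d_k}],\quad t\in b^{-d_k}\Z .
\end{equation}
A function that is constant on these cosets is a combination of $b^k$ characters of $G$. We put $N_j=b^{\rank C_j}$.

For both kinds of point sets, column $j$ of $X$ is a function on a quotient of $G$ of order $N_j$. It is therefore a combination of $N_j$ characters, whose coefficients come from one fast transform of length $N_j$. We call this its \emph{full expansion}.

\subsection{Transformations and the cost model}

We always assume that the entries of $X$ are finite. Let $c_1\ge2$. We call $\varphi$ \emph{piecewise analytic} with constant $c_1$ if there is a set $\Sigma\subset[0,1]$ of at most $c_1$ points, including $0$ and $1$, with the following property. For $x\in[0,1]\setminus\Sigma$ and $\rho(x)=\operatorname{dist}(x,\Sigma)$, the function $\varphi$ is holomorphic on the closed disc $|z-x|\le\rho(x)/c_1$, and is bounded there by $\rho(x)^{-c_1}$. Polynomials, the tent map and $-\log(1-x)$ are examples.

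\begin{lemma}
The function $\Phi^{-1}$ is piecewise analytic with $\Sigma=\{0,1\}$.
\end{lemma}

\begin{proof}
By symmetry let $x\le1/2$. Put $y=\Phi^{-1}(x)$ and $h=1/(4+4|y|)$. For complex $|w|\le h$ we have $|\Phi'(y+w)/\Phi'(y)-1|\le e^{1/4}-1<1/2$, so that
\[
|\Phi(y+w)-x-\Phi'(y)w|\le\Phi'(y)|w|/2 .
\]
By Rouch\'e's theorem, $\Phi$ has a holomorphic inverse on the disc $|z-x|<\Phi'(y)h/2$, with values within $h$ of $y$. The tail bound $x\le3\Phi'(y)/(1+|y|)$ shows that the radius is at least $x/24$. Finally, $|y|\le\sqrt{2\log(1/x)}$.
\end{proof}

We count operations in exact arithmetic. Elementary functions, values of the $\varphi_j$ and uniform random numbers have unit cost. We assume that a single coordinate $x_{n,j}$, and for nets its first $E$ digits, can be obtained in $(\log N)^{\calO(1)}$ operations. Implied constants may depend on $c_1$, and for nets on $b$ and $c_0$. For lattices they do not depend on $b$, so $N$ may be any prime power, including a prime.

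\section{The fast matrix product computation}\label{sec:product}

\subsection{The basic algorithm}

Suppose that a matrix is given as $T+S$, where $S$ is given by its nonzero entries, and $T$ by expansions of its columns in characters of $G$,
\[
T_{n,j}=\sum_{\chi\in\mathcal K_j}\gamma_{j,\chi}\,\chi(n).
\]
We call this a \emph{splitting}. Its \emph{size} is $\sum_j|\mathcal K_j|$ plus the number of nonzero entries of $S$.

\begin{algorithm}[H]
\caption{Matrix product from a splitting}\label{alg:basic}
\textbf{Input:} A splitting $T+S$ and a matrix $A\in\R^{s\times\tau}$.
\begin{algorithmic}
\STATE Set $\boldsymbol g_\chi=\boldsymbol0\in\mathbb C^{1\times\tau}$ for every character $\chi$ of $G$.
\STATE For $j\in[s]$ and $\chi\in\mathcal K_j$, add $\gamma_{j,\chi}\bsa_j$ to $\boldsymbol g_\chi$.
\STATE Compute the rows $\sum_\chi\chi(n)\boldsymbol g_\chi$, $n\in G$, by $\tau$ fast Fourier transforms on $G$.
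\STATE For every nonzero $S_{n,j}$, add $S_{n,j}\bsa_j$ to row $n$.
\end{algorithmic}
\textbf{Return:} $(T+S)A$.
\end{algorithm}

A Fourier transform on either group takes $\calO(N\log N)$ operations, so Algorithm \ref{alg:basic} costs
\begin{equation}\label{eq:cost}
\calO\big(\tau(N\log N+\text{size})\big).
\end{equation}
Finding the splitting is the \emph{set-up}. In this section it does not depend on $A$. For nets with polynomial transformations, the part $S$ is not needed.

\begin{proposition}
For a digitally shifted digital net and polynomials $\varphi_j$ of degree at most $q$, the product $XA$ can be computed exactly in $\calO(\tau(N\log N+s(bE)^q))$ operations after the set-up.
\end{proposition}

\begin{proof}
Each of the first $E$ digits of $x_{n,j}$ is a function of one linear form in $n$, and the other digits are constant. So $x_{n,j}$ lies in the span of the trivial character and at most $(b-1)E$ others. Then $\varphi_j(x_{n,j})$ lies in the span of their $q$-fold products, and \eqref{eq:cost} applies.
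\end{proof}

\subsection{Shifted lattices}

We first approximate $\varphi$ away from its singularities.

\begin{lemma}\label{lem:trig}
Let $\varphi$ be piecewise analytic, $0<\delta\le1/2$ and $r\in\mathbb N$. In $\calO((r/\delta)\log(r/\delta))$ operations one can compute a real trigonometric polynomial $P$ of degree $\calO(r/\delta)$ such that
\[
|\varphi(x)-P(x)|\le C\delta^{-c_1-1}2^{-r}\qquad\text{for all $x\in[0,1]$ with }\rho(x)\ge\delta .
\]
\end{lemma}

\begin{proof}
Put $\eta=\delta/(3c_1)$ and $H=(\delta/2)^{-c_1}$. Let $q$ be the least odd integer with $q\ge1/\eta$, and let $K=2qr+1$. The functions
\[
w(u)=\Big(\frac{\sin\pi qu}{q\sin\pi u}\Big)^r,\qquad \Psi(u)=w(u)\,\frac{\sin\pi Ku}{K\sin\pi u}
\]
are trigonometric polynomials of degree less than $K$. Define
\[
P(x)=\sum_{0\le i<K,\ \rho(i/K)\ge\delta/2}\varphi(i/K)\,\Psi(x-i/K).
\]
Its coefficients are obtained from fast Fourier transforms of the samples of $\varphi$ and of $\Psi$.

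The quotient in $w$ is an average of the functions $e^{2\pi\ii hu}$, $|h|<q/2$. Moreover $|\sin\pi qu|\le e^{\pi q|\operatorname{Im}u|}$ and $|\sin\pi u|\ge2\langle\operatorname{Re}u\rangle$. Consequently
\begin{equation}\label{eq:window}
|w(u)|\le e^{\pi K|\operatorname{Im}u|/2}\cdot
\begin{cases}1&\text{for all }u\in\mathbb C,\\ 2^{-r}&\text{if }\langle\operatorname{Re}u\rangle\ge\eta.\end{cases}
\end{equation}

Fix $x$ with $\rho(x)\ge\delta$. Choose $x_-<x<x_+$ with $Kx_\pm\in\Z+\frac12$ and $\eta\le|x_\pm-x|\le2\eta$. Let $\Gamma$ be the boundary of the rectangle $[x_-,x_+]+\ii[-\eta,\eta]$. This rectangle lies within distance $3\eta=\delta/c_1$ of $x$, so $\varphi$ is holomorphic on it and bounded by $H$. All nodes $i/K$ inside it occur in $P$. The residue theorem gives
\[
\varphi(x)-\sum_{x_-<i/K<x_+}\varphi(i/K)\Psi(x-i/K)
=\frac1{2\ii}\oint_\Gamma\varphi(z)\,\frac{\sin\pi Kx}{\sin\pi Kz}\,\frac{w(x-z)}{\sin\pi(z-x)}\,\mathrm dz ,
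\]
where both sides vanish if $x$ is a node.

On the vertical sides we have $|\sin\pi Kz|=\cosh(\pi K\operatorname{Im}z)$, and \eqref{eq:window} gives $|w(x-z)/\sin\pi Kz|\le2^{1-r}$. On the horizontal sides we have $|\sin\pi Kz|\ge e^{\pi K\eta}/4$, and the same quotient is at most $4e^{-\pi K\eta/2}\le4e^{-\pi r}$. Also, $\Gamma$ has length at most $12\eta$, and $|\sin\pi(z-x)|\ge2\eta$ on $\Gamma$. Hence the integral is $\calO(H2^{-r})$.

Each remaining node of $P$ satisfies $\langle x-i/K\rangle\ge\eta$ and contributes at most $H2^{-r}/(2K\eta)$. There are at most $K$ of them, and the claim follows.
\end{proof}

\begin{theorem}\label{thm:lattice}
Consider any shifted lattice, piecewise analytic $\varphi_1,\ldots,\varphi_s$ with a common constant $c_1$, and $0<\varepsilon\le1$. Put $W=\sqrt{N\log(N/\varepsilon)}$. There is a matrix $\widetilde X$ with $\max_{n,j}|\widetilde X_{n,j}-X_{n,j}|\le\varepsilon$ such that, for every $A\in\R^{s\times\tau}$, Algorithm \ref{alg:basic} computes $\widetilde XA$ in
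\[
\calO\big(\tau(N\log N+sW)\big)
\]
operations. The set-up takes $sW(\log N)^{\calO(1)}$ operations.
\end{theorem}

\begin{proof}
Choose an integer $r\asymp\log(N/\varepsilon)$ with $CN^{c_1+1}2^{-r}\le\varepsilon$, where $C$ is the constant of Lemma \ref{lem:trig}, and put $\delta=\sqrt{r/N}\ge1/N$. By \eqref{eq:cost} it suffices to treat each column $j$ with size $\calO(W)$.

If $\delta>1/2$, we put the whole column into $S$. If $N_j\le\sqrt N$, we use its full expansion. Otherwise we take $P$ from Lemma \ref{lem:trig} and set
\[
T_{n,j}=P(x_{n,j}),\qquad
S_{n,j}=\begin{cases}\varphi_j(x_{n,j})-P(x_{n,j})&\text{if }\rho(x_{n,j})<\delta,\\0&\text{otherwise.}\end{cases}
\]
Then $\widetilde X=T+S$ has error at most $\varepsilon$ in this column. Since
\[
e^{2\pi\ii hx_{n,j}}=e^{2\pi\ii h\Delta_j}\,e^{2\pi\ii hz_jn/N},
\]
the column of $T$ involves $\calO(r/\delta)=\calO(W)$ characters. The column of $S$ has at most $c_1(2\delta N_j+1)N/N_j=\calO(W)$ nonzero entries.

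The corresponding values $x_{n,j}$ form at most $c_1$ arithmetic progressions. Their indices are found by solving linear congruences. The chirp $z$-transform \cite{RSR69} evaluates $P$ on these progressions in $\calO(W\log N)$ operations.
\end{proof}

\subsection{Digital nets}

For nets we need a sparse Walsh approximation of analytic functions.

\begin{lemma}\label{lem:walsh}
Let $g$ be holomorphic on the disc $|z|\le b$, bounded there by $H$, and real on $[0,1]$. Let $d\ge0$, $0\le\theta\le b^{-d}$, and
\[
F(u)=g\Big(\theta+\sum_{i=1}^du_ib^{-i}\Big),\qquad u\in\F_b^d .
\]
For every $D\in\mathbb N$ there is a set $\mathcal W_D$ of at most $e^{C\sqrt D}$ characters of $\F_b^d$, independent of $g$, and a real function $F_D$ in its span with $|F-F_D|\le CHb^{-D/2}$. The coefficients of $F_D$ can be computed in $e^{C\sqrt D}$ operations.
\end{lemma}

\begin{proof}
For $\setv\subseteq[d]$, let $u_\setv$ be $u$ with the entries outside $\setv$ set to zero. By M\"obius inversion,
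\[
F=\sum_{\setu\subseteq[d]}F_\setu,\qquad F_\setu(u)=\sum_{\setv\subseteq\setu}(-1)^{|\setu\setminus\setv|}F(u_\setv).
\]
Here $F_\setu(u)$ is an iterated difference of $g$ within $[0,1]$, with steps $u_ib^{-i}\le(b-1)b^{-i}$, $i\in\setu$. Cauchy's estimate gives $|g^{(k)}|\le Hk!\,(b-1)^{-k}$ on $[0,1]$. Writing $\sigma(\setu)=\sum_{i\in\setu}i$, we obtain
\[
|F_\setu|\le H\,|\setu|!\;b^{-\sigma(\setu)},\qquad\text{where }|\setu|\le\sqrt{2\sigma(\setu)} .
\]
For $\nu\ge1$ and $t=\nu^{-1/2}$, the number of sets with $\sigma(\setu)\le\nu$ is at most
\[
e^{t\nu}\prod_{i\ge1}(1+e^{-ti})\le e^{t\nu+1/t}=e^{2\sqrt\nu}.
\]
Thus $F_D=\sum_{\sigma(\setu)\le D}F_\setu$ satisfies
\[
|F-F_D|\le H\sum_{\nu>D}e^{2\sqrt\nu}\,\lfloor\sqrt{2\nu}\rfloor!\;b^{-\nu}\le CHb^{-D/2}.
\]
Each of the at most $e^{2\sqrt D}$ terms of $F_D$ depends on at most $\sqrt{2D}$ digits. Tabulating it and expanding it in the characters of these digits proves the remaining claims.
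\end{proof}

\begin{theorem}\label{thm:net}
Theorem \ref{thm:lattice} holds for every digitally shifted digital net, with
\[
W=\sqrt N\,\exp\big(C\sqrt{\log(N/\varepsilon)}\big).
\]
\end{theorem}

\begin{proof}
Fix $j$ and let $k=\lceil m/2\rceil$. If $\rank C_j\le k$, we use the full expansion. Otherwise consider the cosets of $G_k$ and their intervals $[t,t+h]$ from \eqref{eq:cells}, where $h=b^{-d_k}\ge N^{-c_0}$. Call a coset \emph{near} if $\rho(t)<c_1bh$. There are at most $c_1(2c_1b+1)$ near cosets, each with at most $\sqrt N$ elements. We list these by linear algebra and put their entries into $S$.

On any other coset, $g(z)=\varphi_j(t+hz)$ satisfies the assumptions of Lemma \ref{lem:walsh} with $H=N^{c_0c_1}$. Let $u(n)$ consist of the digits $d_k+1,\ldots,E$ of $x_{n,j}$. This is an affine function on all of $G$, and on the coset we have
\[
x_{n,j}=t+h\Big(\theta+\sum_{i=1}^{E-d_k}u_i(n)b^{-i}\Big),
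\]
where the constant $\theta$ comes from the later digits of the shift. Choose $D=\calO(\log(N/\varepsilon))$ so that the error in Lemma \ref{lem:walsh} is at most $\varepsilon$. The approximations on the cosets combine to
\[
T_{n,j}=\sum_{\chi\in\mathcal W_D}\gamma_\chi(n)\,\chi(u(n)),
\]
where each $\gamma_\chi$ is constant on the cosets of $G_k$ and zero on the near ones. One transform on $G/G_k$ writes $\gamma_\chi$ as a combination of $b^k$ characters, and $\chi(u(n))$ is a constant multiple of a character of $G$. So the column involves at most $b^k|\mathcal W_D|=\calO(W)$ characters, and it is found within the stated set-up cost.
\end{proof}

\begin{remark}
For $\varepsilon=N^{-c}$, both theorems give the cost $\calO(\tau N\log N)$ for $s$ up to $N^{1/2-o(1)}$. For larger $s$ they save a factor $N^{1/2-o(1)}$ over the direct product. We do not know whether the full product can be computed in nearly linear time in that range.

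Nested scrambling cannot be included in Theorem \ref{thm:net}. For $b=2$, $\varphi_j(x)=x$ and nonsingular $C_j\in\F_2^{m\times m}$, changing any one of $s(N-1)$ permutations changes an entry of $X$ by at least $1/N$. For $\varepsilon<1/(2N)$ the set-up would have to read them all. The next section avoids both limitations by aiming at $Q_N(f)$ directly.
\end{remark}

\section{Fast evaluation of the rule in arbitrary dimension}\label{sec:rule}

In this section the point set is any fixed shifted lattice or scrambled digital net. All randomness belongs to the algorithm.

Let $\|\cdot\|$ be the Euclidean norm or the maximum norm on $\R^\tau$, and put $\kappa=1$ or $\kappa=2e\log(3\tau)$, respectively. For independent centered random vectors $\boldsymbol Z_j$ we then have
\begin{equation}\label{eq:nem}
\EE\Big\|\sum_j\boldsymbol Z_j\Big\|^2\le\kappa\sum_j\EE\|\boldsymbol Z_j\|^2 .
\end{equation}
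For the maximum norm this is Nemirovski's inequality \cite{DGVW10}.

We assume that each $\varphi_j\colon[0,1]\to[-V_j,V_j]$ is monotone, and that positive numbers
\[
\beta_j\ge V_j\|\bsa_j\|
\]
are given. Dividing $\varphi_j$ by $V_j$ and multiplying $\bsa_j$ by $V_j$, we may take $V_j=1$. All $\bsy_n$ lie in the ball $\|\bsy\|\le\|\bsbeta\|_1$. We assume that $f$ has Lipschitz constant $\Lambda$ on this ball. Composing $f$ with the radial or the componentwise projection onto the ball does not change $Q_N(f)$, so we may take $\Lambda$ to be a Lipschitz constant on all of $\R^\tau$.

\subsection{Coarse approximation of the columns}

The next lemma gives a remainder that is small in the mean and has a simple majorant, from which we can sample.

\begin{lemma}\label{lem:coarse}
Let $j\in[s]$ and let $K\ge0$ be an integer. In $(K+1)(\log N)^{\calO(1)}$ operations one can find a real-valued combination $T_j$ of $\calO(K)$ characters, a partition of $G$ into at most $K+1$ cells, and a function $\omega_j$ that is constant on each cell, such that
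\[
|X_{n,j}-T_j(n)|\le\omega_j(n)\quad\text{for all }n\in G,\qquad \frac1N\sum_{n\in G}\omega_j(n)\le\frac{c_2}{K+1}.
\]
Here $c_2$ is a constant. For nets the cells are the cosets of a subgroup. For lattices they have the form $\{n:x_{n,j}\in J\}$ with an interval $J$.
\end{lemma}

\begin{proof}
If $K=0$, take $T_j=0$ and $\omega_j=1$. If $K\ge N_j$, take the full expansion and $\omega_j=0$. In both cases $G$ is the only cell. Now let $1\le K<N_j$.

For a net, the cells are the cosets of $G_k$ with $k=\lfloor\log_bK\rfloor$. On the coset with interval $[t,t+h]$ put
\[
T_j=\varphi_j(t),\qquad\omega_j=|\varphi_j(t+h)-\varphi_j(t)|.
\]
By \eqref{eq:cells} and monotonicity, $\omega_j$ bounds the error, and its $b^k$ values add up to at most $2$. Its mean is therefore at most $2b^{-k}\le2b/(K+1)$.

For a lattice, the cells correspond to $J_c=[c/K,(c+1)/K)$, $0\le c<K$. Let $\psi$ be the $1$-periodic step function that equals $\varphi_j(c/K)$ on $J_c$. Let $o_i$ be the absolute value of its jump at $i/K$, so that $\sum_{i=0}^{K-1}o_i\le4$. The Jackson kernel
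\[
\mathcal J(u)=\frac{3}{K(2K^2+1)}\Big(\frac{\sin\pi Ku}{\sin\pi u}\Big)^4
\]
is a nonnegative trigonometric polynomial of degree less than $2K$ with integral $1$ over a period. Since $|\sin\pi u|\ge2\langle u\rangle$, its mass on $\{\langle u\rangle\ge v\}$ is at most $\max(1,Kv)^{-3}$. Put $P=\mathcal J*\psi$ and $T_j(n)=P(x_{n,j})$.

The difference $|\psi(x)-\psi(x-u)|$ is at most the sum of those $o_i$ for which $\langle x-i/K\rangle\le\langle u\rangle$. Integrating against $\mathcal J$ gives, for $x\in J_c$,
\[
|\psi(x)-P(x)|\le\sum_i\frac{o_i}{\max(1,K\langle x-i/K\rangle)^3}\le27\sum_i\frac{o_i}{(1+|c-i|_K)^3},
\]
where $|\cdot|_K$ is the distance to $K\Z$. On cell $c$, let $\omega_j$ be the right-hand side plus $|\varphi_j((c+1)/K)-\varphi_j(c/K)|$. These $K$ values add up to $\calO(1)$. Each cell has at most $(N_j/K+1)N/N_j\le2N/K$ elements, so the mean of $\omega_j$ is $\calO(1/K)$. The coefficients of $P$, and the cyclic convolution in $\omega_j$, are computed by Fourier transforms of length $\calO(K)$.
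\end{proof}

Fix $p\in[1/2,1]$ and a budget $B\ge N$. We apply Lemma \ref{lem:coarse} to column $j$ with
\begin{equation}\label{eq:Kj}
K_j=\lfloor\lambda_j\rfloor,\qquad\lambda_j=B\,\beta_j^p/\|\bsbeta\|_p^p .
\end{equation}
Then $\sum_jK_j\le B$. Let $T$ be the matrix with columns $T_j$. Since $0\le1/p-1\le1$, we have $K_j+1\ge\max(1,\lambda_j)\ge\lambda_j^{1/p-1}$, and therefore
\begin{equation}\label{eq:M}
\frac1N\sum_{n\in G}\sum_{j=1}^s\beta_j\omega_j(n)\le c_2\sum_{j=1}^s\beta_j\lambda_j^{1-1/p}=c_2\|\bsbeta\|_p\,B^{1-1/p}=:M .
\end{equation}

\subsection{The multilevel algorithm}

For $n\in G$ and a threshold $t>0$, put $q_j=\min(1,\beta_j\omega_j(n)/t)$. Retain each $j\in[s]$ independently with probability $q_j$, and set
\begin{equation}\label{eq:Y}
\bsY(n,t)=(TA)_n+\sum_{j\text{ retained}}\frac{X_{n,j}-T_j(n)}{q_j}\,\bsa_j .
\end{equation}
We also put $\bsY(n,0)=\bsy_n$.

\begin{lemma}\label{lem:sparse}
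If $n$ is uniformly distributed on $G$, then $\EE\|\bsY(n,t)-\bsy_n\|^2\le\kappa tM$. For $t>0$, the expected number of retained terms is at most $M/t$.
\end{lemma}

\begin{proof}
Fix $n$. Indices with $q_j=1$ cause no error. Neither do those with $q_j=0$, because then $X_{n,j}=T_j(n)$. Each of the others contributes an independent centered vector with mean square norm
\[
\frac{1-q_j}{q_j}\,|X_{n,j}-T_j(n)|^2\|\bsa_j\|^2\le\frac{(\beta_j\omega_j(n))^2}{q_j}=t\beta_j\omega_j(n).
\]
Moreover $\sum_jq_j\le t^{-1}\sum_j\beta_j\omega_j(n)$. Now apply \eqref{eq:nem}, average over $n$, and use \eqref{eq:M}.
\end{proof}

Small thresholds can be afforded only on few points. These must be random enough to give a small variance, yet structured enough that the retained terms can be found without inspecting all pairs $(n,j)$. For $1\le\nu\le N$, a \emph{random progression} $n_0,\ldots,n_{\nu-1}$ is defined by
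\[
n_v=u+vd\quad\text{(lattices)},\qquad n_v=u+D\vec v\quad\text{(nets)}.
\]
Here $u\in G$, the unit $d$ modulo $N$ and the matrix $D\in\F_b^{m\times m}$ are uniform and independent, and $\vec v$ is the vector of $b$-adic digits of $v$.

\begin{lemma}\label{lem:prog}
Each $n_v$ is uniformly distributed on $G$, and for every $g\colon G\to\R$,
\[
\Var\Big(\frac1\nu\sum_{v<\nu}g(n_v)\Big)\le\frac2\nu\cdot\frac1N\sum_{n\in G}g(n)^2 .
\]
Given a cell from Lemma \ref{lem:coarse}, the size and the $i$-th element of the set $\{v<\nu: n_v\text{ lies in the cell}\}$ can be found in $(\log N)^{\calO(1)}$ operations.
\end{lemma}

\begin{proof}
Uniformity is clear. For nets the $n_v$ are pairwise independent, which gives the variance bound. For lattices write $g(n)=\sum_h\widehat g(h)e^{2\pi\ii hn/N}$ and $\mathcal F(x)=|\nu^{-1}\sum_{v<\nu}e^{2\pi\ii vx}|^2$. Averaging over $u$ shows that the variance equals
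\[
\sum_{h\ne0}|\widehat g(h)|^2\,\EE\,\mathcal F(hd/N).
\]
Let $h\neq 0$ have order $q$ in $G$. Modulo $1$, the number $hd/N$ is uniform on the reduced fractions with denominator $q$. There are at least $q/2$ of these, since $q$ is a prime power. By orthogonality,
\[
\sum_{a=1}^{q-1}\mathcal F(a/q)=\frac q{\nu^2}\,\#\{(v,v'):v\equiv v'\bmod q\}-1\le\frac q\nu\Big(\frac\nu q+1\Big)-1=\frac q\nu .
\]
Hence $\EE\,\mathcal F(hd/N)\le2/\nu$, and Parseval's identity gives the bound.

For the last claim it suffices, by bisection, to count the $v<\nu'$ with $n_v$ in the cell, for any $\nu'\le\nu$. For nets, split $\{0,\ldots,\nu'-1\}$ into at most $bm$ blocks, in each of which the leading digits are fixed and the others are free. On each block we count the solutions of a linear system by Gaussian elimination.

For lattices, membership in the cell means that $n_vz_j$ lies in a cyclic interval of residues. This reads $(\alpha v+\alpha')\bmod N<\alpha''$ with integers $0\le\alpha,\alpha',\alpha''\le N$. The count is therefore
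\[
\sum_{v<\nu'}\Big\lfloor\frac{\alpha v+\alpha'}N\Big\rfloor-\sum_{v<\nu'}\Big\lfloor\frac{\alpha v+\alpha'-\alpha''}N\Big\rfloor .
\]
Each sum counts integer points under a line. Reducing the slope modulo $1$ and exchanging the axes performs one step of Euclid's algorithm on $(\alpha,N)$, so $\calO(\log N)$ steps evaluate it.
\end{proof}

\begin{algorithm}[H]
\caption{Fast unbiased evaluation of a QMC rule}\label{alg:ml}
\textbf{Input:} The data of the point set, $\varphi_1,\ldots,\varphi_s$, $A$, $\bsbeta$, $f$, $p\in[1/2,1]$ and $B\ge N$.
\begin{algorithmic}
\STATE Construct $T$ according to \eqref{eq:Kj}, and compute $TA$ by Algorithm \ref{alg:basic}.
\STATE Set $L=\lceil\log_2N\rceil$, $\nu_0=N$, and $\nu_l=\lceil2^{-l}N/L\rceil$ for $1\le l\le L$.
\STATE Set $t_l=M\nu_l/B$ for $0\le l<L$, and $t_L=0$.
\STATE Compute $U_0=N^{-1}\sum_{n\in G}f(\bsY(n,t_0))$.
\FOR{$l=1$ \textbf{to} $L$}
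\STATE Draw a random progression $n_0,\ldots,n_{\nu_l-1}$ and compute
\[
U_l=\frac1{\nu_l}\sum_{v<\nu_l}\Big(f\big(\bsY(n_v,t_l)\big)-f\big(\bsY(n_v,t_{l-1})\big)\Big).
\]
\ENDFOR
\end{algorithmic}
Every progression and every occurrence of $\bsY$ uses new random numbers.\\
\textbf{Return:} $\widehat Q(f)=U_0+U_1+\cdots+U_L$.
\end{algorithm}

\subsection{Error analysis and computational cost}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Consider any shifted lattice or scrambled digital net with $N$ points in dimension $s$. Let $\varphi_j\colon[0,1]\to[-V_j,V_j]$ be monotone, let $\beta_j\ge V_j\|\bsa_j\|$, and let $f$ have Lipschitz constant $\Lambda$ on the ball $\|\bsy\|\le\|\bsbeta\|_1$. Then, for $p\in[1/2,1]$ and $B\ge N$, Algorithm \ref{alg:ml} satisfies
\[
\EE\,\widehat Q(f)=Q_N(f),\qquad
\Var\widehat Q(f)\le C\kappa\Lambda^2\,\|\bsbeta\|_p^2\;B^{1-2/p}\log N ,
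\]
where $C$ is absolute for lattices and depends only on $b$ for nets. The algorithm evaluates $f$ at $N+\calO(N/\log N)$ points. The expected number of other operations is
\[
\calO\big(\tau(B\log N+s)\big)+(B+s)(\log N)^{\calO(1)} .
\]
\end{theorem}

\begin{proof}
\emph{Mean.} Let $\mu_l=N^{-1}\sum_n\EE f(\bsY(n,t_l))$. Then $\EE U_0=\mu_0$. Since the $n_v$ are uniform, $\EE U_l=\mu_l-\mu_{l-1}$ for $l\ge1$. The sum is $\mu_L=Q_N(f)$.

\emph{Variance.} The terms of $U_0$ are independent, so Lemma \ref{lem:sparse} gives
\[
\Var U_0\le\frac{\Lambda^2}{N^2}\sum_n\EE\|\bsY(n,t_0)-\bsy_n\|^2\le\frac{\kappa\Lambda^2t_0M}N=\frac{\kappa\Lambda^2M^2}B .
\]
Let $l\ge1$. For fixed $n$, let $g(n)$ and $\sigma^2(n)$ be the mean and the variance of $f(\bsY(n,t_l))-f(\bsY(n,t_{l-1}))$. We compare both values with $f(\bsy_n)$. Lemma \ref{lem:sparse} and $t_l\le t_{l-1}$ yield
\[
\frac1N\sum_n\big(g(n)^2+\sigma^2(n)\big)\le2\kappa\Lambda^2M(t_l+t_{l-1})\le\frac{4\kappa\Lambda^2M^2\nu_{l-1}}B .
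\]
Given the progression, the terms of $U_l$ are independent. By the law of total variance and Lemma \ref{lem:prog},
\[
\Var U_l\le\frac1{\nu_lN}\sum_n\sigma^2(n)+\frac2{\nu_lN}\sum_ng(n)^2\le\frac{8\kappa\Lambda^2M^2}B\cdot\frac{\nu_{l-1}}{\nu_l}.
\]
We have $\nu_0/\nu_1\le2L$, and $\nu_{l-1}/\nu_l\le2$ for $l\ge2$. The levels are independent, so
\[
\Var\widehat Q(f)\le\frac{32L\kappa\Lambda^2M^2}{B}=32c_2^2\,L\,\kappa\Lambda^2\|\bsbeta\|_p^2\,B^{1-2/p}.
\]

\emph{Function values.} Their number is $N+2\sum_{l=1}^L\nu_l\le N+2N/L+2L$.

\emph{Operations on vectors.} By \eqref{eq:cost}, the product $TA$ costs $\calO(\tau(N\log N+B))$. Since $\nu_L=1$, only one exact row $\bsy_n$ is needed, at cost $\calO(\tau s)$. The other vectors $\bsY$ form $2L$ batches. A batch of level $l$ has $\nu_l$ vectors and a threshold of at least $M\nu_l/B$. By Lemma \ref{lem:sparse} it has at most $B$ retained terms on average. Each term costs $\calO(\tau)$, which gives $\calO(\tau BL)$ in total.

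\emph{Set-up.} Lemma \ref{lem:coarse} costs $(B+s)(\log N)^{\calO(1)}$ for all columns together. It produces at most $B+s$ pairs consisting of a coordinate $j$ and a cell. Consider one such pair and one batch. Level $0$ is the progression with $u=0$ and $d=1$, or with $D$ the identity. The probability of retaining $j$ is the same for all $v$ with $n_v$ in the cell. We can therefore jump from one retained position in the list of these $v$ to the next by a geometric random variable, and find the corresponding $v$ by Lemma \ref{lem:prog}. This takes $(\log N)^{\calO(1)}$ operations per pair and per retained term.

It remains to compute $T_j(n)$ for the retained pairs $(n,j)$. Only the case $1\le K_j<N_j$ needs work. For nets, $T_j(n)$ is one value of $\varphi_j$. For lattices we must evaluate a trigonometric polynomial of degree less than $2K_j$ at, say, $r_j$ points. Fast multipoint evaluation \cite[Chapter~10]{GG13}, in groups of $K_j$ points, does this in $\calO((K_j+r_j)\log^2N)$ operations. Since $\EE\sum_jr_j\le2LB$, the proof is complete.
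\end{proof}

\begin{remark}
A transformation given as a difference of two bounded monotone functions, such as the tent map, is covered by repeating the coordinate. The theorem is also informative when the rows of $A$ do not decay. Indeed $\|\bsbeta\|_{1/2}\le s^{3/2}\|\bsbeta\|_2$, so the standard deviation is $\calO(\Lambda\|\bsbeta\|_2(s/B)^{3/2}\sqrt{\kappa\log N})$.
\end{remark}

\subsection{Sharpness of the exponent}

The term $\tau s$ in the cost serves only to remove the bias completely. Suppose that we omit $U_L$. Since $\nu_{L-1}=1$, Lemma \ref{lem:sparse} bounds the bias by $\Lambda M\sqrt{\kappa/B}$. So the bound of Theorem \ref{thm:main} still holds for the mean square error, and the algorithm reads only $\calO(B\log N)$ rows of $A$ on average, however large $s$ is. Bakhvalov's classical averaging argument shows that the exponent is optimal in terms of this number.

\begin{proposition}
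Let $B\in\mathbb N$, $s=2B$, $\tau=1$, $f(y)=y$, $\varphi_j(x)=x$ and $\beta_j=s^{-1/p}$ with $p\in[1/2,1]$, so that $\|\bsbeta\|_p=1$. Take any shifted lattice with all $z_j\not\equiv0\bmod N$, or any scrambled net whose matrices have nonzero first rows. If a randomized algorithm reads on average at most $B$ entries of each input $A$, then its root mean square error for $Q_N(f)$ is at least $B^{1/2-1/p}/16$ for some $A$ with $|a_j|\le\beta_j$.
\end{proposition}

\begin{proof}
We have $Q_N(f)=\sum_j\bar x_ja_j$, where the coordinate means satisfy $\bar x_j\ge1/4$. Let $a_j=\pm\beta_j$ with independent uniform signs. Given the random numbers of the algorithm and the entries it has read, the other signs are still independent and uniform. On average there are at least $B$ of them. The mean square error, averaged over $A$, is therefore at least $B(2B)^{-2/p}/16\ge B^{1-2/p}/256$.
\end{proof}

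This does not exclude a better exponent for algorithms that read all of $A$.

\section{Normal distributions and PDEs with random coefficients}\label{sec:gauss}

Now let $\varphi_j=\Phi^{-1}$, and let the shift or the scrambling be random, in such a way that each $\bsx_n$ is uniform on $[0,1]^s$. Given the points, put
\[
V_j=\max_n|\Phi^{-1}(x_{n,j})|.
\]
Truncating $\Phi^{-1}$ at $\pm V_j$ does not change $X$. To find $V_j$ we need only the extreme values of coordinate $j$. For lattices they are explicit. For nets we descend through the cosets of $G_1,G_2,\ldots$, each time taking the leftmost or the rightmost of $b$ intervals. This costs $(\log N)^{\calO(1)}$ per coordinate. We then run Algorithm \ref{alg:ml} with the maximum norm and $\beta_j=V_j\|\bsa_j\|_\infty$, omitting zero rows.

\begin{corollary}\label{cor:gauss}
Let $p\in[1/2,1]$ and $\sum_j\|\bsa_j\|_\infty^p\le c$. Suppose that, for every $R>0$, the function $f$ has Lipschitz constant at most $ce^{cR}$ on $[-R,R]^\tau$ in the maximum norm. Then $\EE\,\widehat Q(f)=I(f)$ and
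\[
\EE|\widehat Q(f)-I(f)|^2\le\EE|Q_N(f)-I(f)|^2+\log(3\tau)\,e^{C\sqrt{\log N}}\,B^{1-2/p},
\]
where $C$ is independent of $N$, $B$, $s$, $\tau$ and the point set. The cost is as in Theorem \ref{thm:main}.
\end{corollary}

\begin{proof}
Given the points, $\widehat Q(f)$ has mean $Q_N(f)$. So it is unbiased for $I(f)$, and its mean square error is that of $Q_N(f)$ plus the expected conditional variance. By Theorem \ref{thm:main} it suffices to show that $\EE(\Lambda^2\|\bsbeta\|_p^2)\le e^{C\sqrt{\log N}}$, where $\Lambda=ce^{c\|\bsbeta\|_1}$.

Let $w_j=\|\bsa_j\|_\infty^p/\sum_i\|\bsa_i\|_\infty^p$. Jensen's inequality gives
\[
\|\bsbeta\|_1\le\|\bsbeta\|_p\le c^{1/p}\sum_jw_jV_j .
\]
With $\lambda=(2c+2)c^{1/p}$, convexity of the exponential function then yields
\[
\Lambda^2\|\bsbeta\|_p^2\le c^2e^{(2c+2)\|\bsbeta\|_p}\le c^2\sum_jw_je^{\lambda V_j}.
\]
Each $V_j$ is a maximum of $2N$ standard normal variables. For $q=\sqrt{\log(2N)}\ge1$ we get
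\[
\EE e^{\lambda V_j}\le\big(\EE e^{q\lambda V_j}\big)^{1/q}\le\big(2Ne^{q^2\lambda^2/2}\big)^{1/q}=e^{(1+\lambda^2/2)q}. \qedhere
\]
\end{proof}

As an example, consider $-\nabla\cdot(e^Z\nabla u)=g$ on a bounded domain with zero boundary values, where $Z=\sum_{j=1}^s\xi_j\psi_j$ with independent standard normal $\xi_j$. Use conforming finite elements on a mesh with $\tau$ elements, and freeze $Z$ at one point of each element. Let $\bsa_j$ hold the values of $\psi_j$ at these points, and let $f(\bsy)$ be a bounded linear functional of the discrete solution $u_{\bsy}$. Subtracting the variational equations gives
\[
\|\nabla(u_{\bsy}-u_{\bsy'})\|_{L^2}\le e^{3R}\,\|g\|_{H^{-1}}\|\bsy-\bsy'\|_\infty\qquad\text{for }\bsy,\bsy'\in[-R,R]^\tau .
\]
So Corollary \ref{cor:gauss} applies, uniformly in the mesh and in $s$, whenever $\sum_{j\ge1}\|\psi_j\|_{L^\infty}^p<\infty$.

Under this summability condition with $p<1$, the randomly shifted lattice rules of \cite{G15} have root mean square error $\calO(N^{-\min(1/p-1/2,\,1-\delta)})$ for any $\delta>0$. Let $\tau\le N^{\calO(1)}$, and take $B=Ne^{C'\sqrt{\log N}}$ with $C'$ large enough. The additional term in Corollary \ref{cor:gauss} is then $o(N^{1-2/p})$, which is of lower order than the square of that error bound. With the same generating vector, the same random shift and $(1+o(1))N$ solves, we thus keep unbiasedness and the convergence rate. The expected cost of generating the coefficients drops from $\calO(\tau Ns)$ to
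\[
\tau N^{1+o(1)}+\calO(\tau s)+s(\log N)^{\calO(1)} .
\]

All our bounds are operation counts in exact arithmetic. We have not carried out numerical experiments, and the problem sizes at which the algorithms overtake a tuned dense product remain to be determined.

\end{document}
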